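\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On punctured Fano threefolds and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassett and Tschinkel asked whether potential density of rational points on a projective variety implies potential density of integral points on the complement of any closed subset of codimension at least two. We give a criterion for this in terms of fibrations in curves of genus at most one. With it we answer the question positively for every smooth Fano threefold other than the sextic double solids, where the hypothesis itself is not known to hold. We also answer it for all K3 surfaces with an elliptic fibration or an infinite automorphism group, and for all Enriques surfaces.
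\end{abstract}

\maketitle

\section{Introduction}

The \emph{arithmetic puncturing problem} of Hassett and Tschinkel (\cite{HT01}, Problem 2.13) reads as follows in the smooth case.

\begin{question}\label{qHT}
Let $X$ be a smooth projective variety over a number field on which rational points are potentially dense, and let $Z\subset X$ be closed of codimension at least $2$. Are integral points potentially dense on $X\setminus Z$?
\end{question}

Integral points are \emph{potentially dense} on a variety $U$ if $\cU(\cO_S)$ is Zariski dense in $U$ for some model $\cU$ over a ring $\cO_S$ of $S$-integers in a number field. Let us call $X$ \emph{puncturable} if this holds for $U=X\setminus Z$ whenever $Z$ is closed of codimension at least $2$.

The hypothesis of Question \ref{qHT} is known for $104$ of the $105$ families of smooth Fano threefolds. Most of them are unirational; quartics were treated by Harris and Tschinkel \cite{HaT00}, and del Pezzo threefolds of degree one by Bogomolov and Tschinkel \cite{BT99}. The remaining family consists of the double covers of $\PP^3$ branched in a sextic. The hypothesis also holds for Enriques surfaces \cite{BT98}, and for K3 surfaces with an elliptic fibration or infinitely many automorphisms \cite{BT00}. However, even rationality of $X$ does not formally give the conclusion, because a parametrization $\PP^n\dashrightarrow X$ may contract a hypersurface of large degree into $Z$.

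Positive answers were obtained by McKinnon and Zhu \cite{MZ18} for varieties with rational curve sections and for certain K3 surfaces, and by McKinnon and Roth \cite{MR20} for rational surfaces and certain rationally connected threefolds. Corvaja and Zucconi \cite{CZu22} study integral points on some Fano threefolds in connection with the problem. Wittenberg asked the analogous question for strong approximation (\cite{Wit18}, Question 2.11). Recent results on it cover complete intersections of large dimension \cite{Zha26} and, assuming weak approximation with Brauer--Manin obstruction, cubic hypersurfaces and del Pezzo surfaces of degrees $2$, $3$ and $4$ \cite{dP26}.

The paper is arranged as follows. In Section \ref{sGeneral} we prove a criterion for puncturability, Theorem \ref{tCriterion}. In Picard number one it says that it is enough to find, for each $Z$, a single rational fibration in curves of genus at most one whose general fibre misses $Z$. No multisection has to be found, and potential density on $X$ is not assumed.

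In Section \ref{sApplications} we show that every smooth Fano threefold other than a sextic double solid is puncturable (Theorem \ref{tFano}). The same is then proved for the K3 and Enriques surfaces listed above (Theorem \ref{tK3}). No generality assumption is made on $X$ or on $Z$. We do not settle Question \ref{qHT} for arbitrary varieties; see Remark \ref{rOpen}.

\section{General theory}\label{sGeneral}

Varieties are irreducible, quasi-projective and defined over $\Qb$. Any finite amount of data is defined over a number field $k$, which we enlarge when convenient. The letter $X$ denotes a smooth projective variety of dimension $n\ge 2$, and $Z\subset X$ a closed subset of codimension at least $2$.

We give $U(\Ad_k)$ the adelic topology. A point $x\in U(k)$ is $S$-integral on a model $\cU$ for large $S$, and then
\[
\prod_{v\in S}U(k_v)\times\prod_{v\notin S}\cU(\cO_v)
\]
is a neighbourhood of $x$. So integral points are potentially dense on $U$ as soon as, for some $k$ and some $x\in U(k)$,
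\begin{equation}\label{eDense}
U(k)\cap\Omega\ \text{ is Zariski dense for every adelic neighbourhood $\Omega$ of $x$.}
\end{equation}

\begin{example}\label{eFunctorial}
Potential density of integral points passes from the source to the target of a dominant morphism, since the morphism extends to models once $S$ is large. This has two consequences.
\begin{itemize}
\item[(1)] If $X'\to X$ is a birational morphism of smooth projective varieties and $X$ is puncturable, so is $X'$. Indeed, given $Z'\subset X'$, remove from $X$ the image of $Z'$ and the indeterminacy locus of the inverse map. Both have codimension at least $2$, and what is left is an open subset of $X'\setminus Z'$.
\item[(2)] If $X'\to X$ is finite and surjective and $X'$ is puncturable, so is $X$.
\end{itemize}
\end{example}

Complete curves of genus at most one that avoid $Z$ are a familiar source of integral points; compare \cite{MZ18}, \cite{MR20}. We use them in the following form.

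\begin{lemma}\label{lCurve}
Let $C$ be a smooth projective geometrically connected curve over $k$ of genus at most one, with $C(k)$ infinite. Let $f:C\to U$ be a $k$-morphism and $\Omega\subset U(\Ad_k)$ an open set. If $f$ maps one point of $C(k)$ into $\Omega$, then it maps infinitely many into $\Omega$.
\end{lemma}

\begin{proof}
Let $c$ be the given point. Since $C$ is proper, $f^{-1}(\Omega)$ is a neighbourhood of $c$ in $C(\Ad_k)=\prod_vC(k_v)$ for the product topology. In genus zero, use weak approximation on $\PP^1$. In genus one, take $c$ as the origin. Then $C(k)$ is an infinite subgroup of a compact Hausdorff group, so it accumulates at the origin.
\end{proof}

\begin{definition}\label{dFibration}
An \emph{admissible fibration} of a smooth variety $U$ consists of a smooth projective morphism $\pi:\cC\to B$ of smooth varieties, whose fibres are connected curves of genus $0$ or $1$, and a birational morphism $e:\cC\to U$.
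\end{definition}

The field $\Qb(B)$ is then a subfield of $\Qb(U)$, algebraically closed in $\Qb(U)$. If $U\to U'$ is a birational morphism, an admissible fibration of $U$ is also one of $U'$. For a divisor $D$ on $U$, the \emph{degree of $D$ on the fibres} is the degree of $e^*\cO(D)$ on a fibre of $\pi$.

\begin{example}\label{eRationalMap}
Let $X\dashrightarrow T$ be a dominant rational map with $\dim T=n-1$. Suppose that the closure of a general fibre misses $Z$ and that its components have geometric genus at most one. Resolve the map, take the Stein factorization and shrink the base. The result is an admissible fibration of $X\setminus Z$.
\end{example}

Many such fibrations come from vector bundles. Let $\cE$ be a globally generated bundle of rank $n-1$ on $X$. The zero scheme of a general section is a smooth curve, possibly empty or disconnected, with canonical class the restriction of $K_X+\det\cE$. We call $\cE$ \emph{admissible} if all components of this curve have genus at most one. This is the case if $-(K_X+\det\cE)$ is nef.

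\begin{lemma}\label{lBundle}
Let $\cE$ be an admissible bundle and $D$ a divisor with $D\cdot c_{n-1}(\cE)>0$. Then for every $Z$ there is an admissible fibration of $X\setminus Z$ on whose fibres $D$ has positive degree.
\end{lemma}

\begin{proof}
A general section $s_0$ vanishes transversally, and has no zero on $Z$ because $\dim Z<n-1$. Choose a component $C_0$ of its zero scheme with $D\cdot C_0>0$, a point $c\in C_0$, and sections $s_1,\dots,s_{n-1}$ forming a basis of $\cE$ at $c$. Let $T\subset\IA^{n-1}$ be the set of those $a$ for which $s_0-\sum a_is_i$ vanishes transversally and has no zero on $Z$. It is an open neighbourhood of $0$, and the zero schemes form a smooth projective family $\Gamma\subset(X\setminus Z)\times T$ over $T$.

Let $\cC$ be the connected component of $\Gamma$ containing $(c,0)$, and let $\cC\to B\to T$ be the Stein factorization. The fibres of $\cC\to B$ are deformations of $C_0$. Over the open subset of $X$ where $s_1,\dots,s_{n-1}$ form a basis, the $a_i$ are the coordinates of $s_0$, so there $\Gamma\to X$ is an open immersion. This open subset contains $c$. Therefore $\cC\to X\setminus Z$ is birational.
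\end{proof}

To apply Lemma \ref{lCurve} to fibres of genus one we need points of infinite order. Given an admissible fibration of $U$ of genus one, fix an ample divisor $H$ on $U$ and let $d>0$ be its degree on the fibres. For $y\in\cC$ let $C_y$ be the fibre through $y$, and put
\[
P(y)=[e^*H|_{C_y}]-d[y]\in\mathrm{Jac}(C_y).
\]
We call $y$ \emph{non-torsion} if $P(y)$ has infinite order. For a fibration of genus zero we declare every point to be non-torsion. In both cases $C_y(k)$ is infinite if $y\in\cC(k)$ is non-torsion.

\begin{lemma}\label{lTorsion}
Consider finitely many admissible fibrations $(\pi_i,e_i)$ of $U$, and a dense open subset $V\subset U$ over which all $e_i$ are isomorphisms.
\begin{itemize}
\item[(1)] Some $x\in V(\Qb)$ is non-torsion for all of the fibrations.
\item[(2)] If such an $x$ and all the data are defined over $k$, there is an open neighbourhood $\Omega_0\subset U(\Ad_k)$ of $x$ such that every point of $U(k)\cap\Omega_0$ lies in $V$ and is non-torsion for all of the fibrations.
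\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a finite place of a field of definition $k$. We claim that the set $O\subset V(k_v)$ of points which are non-torsion for all of the fibrations is open and dense. It suffices to treat one fibration of genus one.

For an elliptic curve $J$ over $k_v$, the order of the torsion subgroup of $J(k_v)$ is at most $c\cdot\max(4,-v(j(J)))$, where $c$ depends only on $k_v$. This follows from the standard filtration of $J(k_v)$; see \cite{Sil09}, VII.6. The $j$-invariant of the fibres is a regular function. Thus every point of $V(k_v)$ has a neighbourhood on which $P(y)$ is torsion only if $NP(y)=0$, for one fixed $N>0$. This equation defines a Zariski closed subset meeting each fibre in a finite set. Its $k_v$-points are closed and nowhere dense in $V(k_v)$, which proves the claim.

For (2), let $\Omega_0$ be the set of adelic points with $v$-component in $O$. For (1), take $k$ so large that $V(k)\neq\emptyset$. Local \'etale coordinates show that the points algebraic over $k$ are dense in $V(k_v)$, so one of them lies in $O$.
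\end{proof}

Passing back and forth between two elliptic fibrations is a well-known way to produce rational points on surfaces, see \cite{SD13}, \cite{CZa17}. The next proposition is a version for integral points in any dimension. The first step of its proof is the usual construction of a quotient by chains of curves, which goes back to Campana \cite{Cam81}.

\begin{proposition}\label{pChains}
Let $\pi_i:\cC_i\to B_i$, $i=1,\dots,r$, be admissible fibrations of a smooth variety $U$ such that $\bigcap_i\Qb(B_i)=\Qb$. Then integral points are potentially dense on $U$.
\end{proposition}

\begin{proof}
Choose a dense open $V\subset U$ over which all $e_i$ are isomorphisms, and view the $\pi_i$ as maps $V\to B_i$. They are open, and their nonempty fibres are irreducible. Hence for $T\subset V$ we have
\begin{equation}\label{eClosure}
\overline{\pi_i^{-1}(\pi_i(T))}=\pi_i^{-1}\big(\overline{\pi_i(T)}\big),
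\end{equation}
and this set is irreducible if $T$ is. Call a subset of $V$ \emph{saturated} if it is a union of fibres of $\pi_i$ for each $i$. Let $W(x)$ be the smallest closed saturated subset containing $x$.

\emph{Step 1: $W(x)=V$ for all $x$ in a dense open subset $V'\subset V$.}
Start from $\{x\}$ and apply the operations \eqref{eClosure} cyclically, with indices modulo $r$. This gives an increasing sequence of irreducible closed sets. A full cycle either raises the dimension or changes nothing, so we reach $W(x)$ after $m=r\dim U$ operations. Consider the space of chains
\[
\{(x_0,\dots,x_m)\in V^{m+1}\mid \pi_j(x_{j-1})=\pi_j(x_j)\text{ for }1\le j\le m\}.
\]
Then $W(x)$ is the closure of the set of endpoints $x_m$ of the chains with $x_0=x$.

Let $\overline V$ be a projective closure of $V$, and let $R\subset V\times\overline V$ be the reduced closure of the set of all pairs $(x_0,x_m)$. Over a dense open $V'\subset V$ the scheme $R$ is flat, and its fibre over $x$ is the reduced closure of $W(x)$. We obtain a morphism $w:V'\to\mathrm{Hilb}(\overline V)$. If $\pi_i(x)=\pi_i(y)$, then $W(x)=W(y)$. So every rational function on the closure of $w(V')$ pulls back to an element of each $\Qb(B_i)$, and is therefore constant. It follows that $W(x)$ does not depend on $x\in V'$. It thus contains $V'$ and equals $V$.

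\emph{Step 2: verification of \eqref{eDense}.}
Apply Lemma \ref{lTorsion} to $V'$ to obtain $k$, $x\in V'(k)$ and $\Omega_0$. Let $\Omega\subset\Omega_0$ be an open neighbourhood of $x$, and put $A=U(k)\cap\Omega\subset V$. For $y\in A$, the complete fibre of $\cC_i\to B_i$ through $y$ has infinitely many $k$-points. By Lemma \ref{lCurve}, infinitely many of them lie in $A$. The Zariski closure $\overline A\subset V$ therefore contains $\pi_i^{-1}(\pi_i(A))$ for all $i$. By \eqref{eClosure} it is saturated, and so $\overline A\supset W(x)=V$.
\end{proof}

The hypothesis of Proposition \ref{pChains} becomes a numerical one if we let $Z$ vary. By a \emph{mobile divisor} we mean the polar divisor of a nonconstant rational function.

\begin{theorem}\label{tCriterion}
Suppose that for every $Z$ and every mobile divisor $D$ on $X$ there is an admissible fibration of $X\setminus Z$ on whose fibres $D$ has positive degree. Then $X$ is puncturable.

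In particular, if $X$ has Picard number one and $X\setminus Z$ has an admissible fibration for every $Z$, then $X$ is puncturable.
\end{theorem}

\begin{proof}
Fix $Z$. Among the finite intersections of the fields $\Qb(B)$ attached to admissible fibrations of $X\setminus Z$, choose one, $L$, of least transcendence degree. All these intersections are algebraically closed in $\Qb(X)$, so $L$ is contained in every $\Qb(B)$. By Proposition \ref{pChains} it suffices to show that $L=\Qb$.

Suppose that $f\in L$ is nonconstant, with polar divisor $D$. Let $Z'$ be the union of $Z$ and the indeterminacy locus of $f:X\dashrightarrow\PP^1$. It still has codimension at least $2$. Choose an admissible fibration of $X\setminus Z'$ on whose fibres $D$ has positive degree. On $X\setminus Z'$ we have $\cO(D)=f^*\cO(1)$, so $f$ is nonconstant on these fibres. But the fibration is also one of $X\setminus Z$, and this contradicts $f\in L$.
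\end{proof}

\section{Fano threefolds, K3 and Enriques surfaces}\label{sApplications}

\subsection{Picard number one. Vector bundles}

We recall Iskovskikh's classification (\cite{IP99}, \S 12.2). Let $X$ be a smooth Fano threefold with $\mathrm{Pic}(X)=\ZZ H$ and $-K_X=\iota H$, where $\iota\ge1$.
\begin{itemize}
\item[(1)] If $\iota\ge2$, then either $|H|$ is base point free, or $X$ is a del Pezzo threefold of degree one, that is, a sextic hypersurface in $\PP(1,1,1,2,3)$.
\item[(2)] If $\iota=1$, then $H^3=2g-2$ with $2\le g\le 12$ and $g\ne11$. For $g=2$, $X$ is a sextic double solid. For $g=3$ it is a quartic, or a double cover of a smooth quadric. For $g=4$ and $g=5$ it is a complete intersection of type $(2,3)$ and $(2,2,2)$ respectively.
\end{itemize}

\begin{proposition}\label{pBundles}
The threefold $X$ is puncturable in each of the following cases:
\begin{itemize}
\item[(a)] $\iota\ge2$ and $|H|$ is base point free;
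\item[(b)] $\iota=1$ and $g\in\{6,8,10,12\}$;
\item[(c)] $\iota=1$, and $g\in\{4,5\}$ or $X$ is a double quadric.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lBundle} and Theorem \ref{tCriterion} it suffices to find an admissible bundle $\cE$ with $H\cdot c_2(\cE)>0$. In case (a) take $\cO(H)^{\oplus2}$. In case (b) take the Mukai bundle. It is globally generated of rank $2$, with determinant $-K_X$ and $H\cdot c_2=g/2+1$; see \cite{KPS18}, Theorem B.1.1.

In case (c) we first construct a morphism $\varphi$ from $X$ to a smooth quadric of dimension $3$ or $4$ with $\varphi^*\cO(1)=\cO(H)$. For the double quadric this is the covering map. For $g=4$ let $Q$ be the quadric containing $X$, and for $g=5$ let $Q$ be a singular member of the net of quadrics containing $X$. As $X$ is a smooth complete intersection, the vertex of $Q$ misses $X$. The vertex is therefore empty or a point if $g=4$, and a point or a line if $g=5$. Projection from it gives $\varphi$.

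We may regard $\varphi$ as a map to the four-dimensional quadric $\mathrm{Gr}(2,4)$. The dual tautological bundle and the quotient bundle on $\mathrm{Gr}(2,4)$ are globally generated of rank $2$ with determinant $\cO(1)$, so their pullbacks are admissible. The second Chern classes of these pullbacks add up to $H^2$. One of them therefore has positive degree.
\end{proof}

\subsection{Picard number one. Projections}

In the remaining cases we project from a centre chosen according to $Z$. Note that if $\ell\subset X$ is a smooth irreducible curve not contained in $Z$, then the preimage $\tilde Z$ of $Z$ in $\tilde X=\mathrm{Bl}_\ell(X)$ again has codimension at least $2$.

\begin{proposition}\label{pQuartic}
Every smooth quartic hypersurface $X$ of dimension $n\ge3$ is puncturable.
\end{proposition}

\begin{proof}
The Picard number is one. The lines on $X$ sweep out a surface if $n=3$, and all of $X$ if $n\ge4$. Given $Z$, we can thus choose a line $\ell\not\subset Z$. Projection from $\ell$ is a surjective morphism $\tilde X\to\PP^{n-1}$ whose general fibre is a smooth plane cubic. This fibre misses $\tilde Z$, because $\dim\tilde Z\le n-2$. We get an admissible fibration of $X\setminus Z$, and Theorem \ref{tCriterion} applies.
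\end{proof}

For $g=7$ and $g=9$ we use the double projection from a line. The following facts are due to Shokurov and Iskovskikh; see \cite{IP99}, \S\S 4.2--4.4, in particular Theorem 4.3.3. The threefold $X$ contains a one-parameter family of lines. For a general member $\ell$, the blow-up $\tilde X$ is isomorphic in codimension one to a smooth projective threefold $X^+$. If $g=9$, there is a birational morphism $X^+\to\PP^3$. If $g=7$, there is a morphism $X^+\to\PP^1$ whose generic fibre is a del Pezzo surface of degree $5$.

\begin{proposition}\label{pOdd}
Fano threefolds of Picard number one, index one and genus $7$ or $9$ are puncturable.
\end{proposition}

\begin{proof}
Given $Z$, choose $\ell\not\subset Z$ as above. There is then a closed subset $Z^+\subset X^+$ of dimension at most one and a birational morphism $X^+\setminus Z^+\to X\setminus Z$. By Theorem \ref{tCriterion} we only need an admissible fibration of $X^+\setminus Z^+$.

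If $g=9$, this variety contains the complement in $\PP^3$ of a closed subset of dimension at most one. We take the lines through a general point.

If $g=7$, then $Z^+$ meets the generic fibre of $X^+\to\PP^1$ in a finite set. The anticanonical system of this fibre is very ample. Choose a general pencil in it, defined over the infinite field $\Qb(\PP^1)$, so that its base points avoid the finite set. The pencil defines a rational map $X^+\dashrightarrow\PP^1\times\PP^1$. The closure of a general fibre is a curve of genus one missing $Z^+$, and Example \ref{eRationalMap} applies.
\end{proof}

On a del Pezzo threefold of degree one, $|H|$ defines an elliptic fibration. All its fibres pass through the base point of $|H|$, which may lie in $Z$, so we need different curves.

\begin{proposition}\label{pDegreeOne}
Smooth del Pezzo threefolds of degree one are puncturable.
\end{proposition}

\begin{proof}
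Write $X=\{w^2=F(x_0,x_1,x_2,z)\}\subset\PP(1,1,1,2,3)$, where $F$ has weighted degree $6$ and contains the monomial $z^3$. In the chart $x_0=1$, the surface $\{w=F=0\}$ is smooth and finite over the $(x_1,x_2)$-plane. So it contains a point $b\notin Z$ at which $\partial F/\partial z\ne0$. Subtract multiples of $x_0$ from $x_1$ and $x_2$, and subtract $x_0$ times a linear form from $z$. In this way we arrange that $b=(1:0:0:0:0)$ and
\[
F(1,x_1,x_2,z)\equiv cz \mod (x_1,x_2,z)^2,\qquad c\neq0 .
\]

The projection
\[
(x_1:x_2:z):X\dashrightarrow\PP(1,1,2)
\]
is a morphism away from $b$. Its general fibre is given by $x_2=sx_1$, $z=tx_1^2$ and, in the chart $x_0=1$,
\[
w^2=F(1,x_1,sx_1,tx_1^2)=x_1^2\,G_{s,t}(x_1),\qquad \deg G_{s,t}\le4 .
\]
So the components of this fibre have geometric genus at most one. The fibre misses $Z$, since the image of $Z$ has dimension at most one. Taking its closure adds at most the point $b$. We conclude by Example \ref{eRationalMap} and Theorem \ref{tCriterion}.
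\end{proof}

\subsection{Higher Picard number}

A Fano threefold is \emph{primitive} if it is not the blow-up of another smooth Fano threefold along a smooth curve. By Mori and Mukai \cite{MM81}, \cite{MM83}, a primitive $X$ has Picard number $\rho\le3$. If $\rho=3$, it is a flat conic bundle over $\PP^1\times\PP^1$. If $\rho=2$, it is a conic bundle over $\PP^2$, and one of the following holds (the numbers refer to Table 2 of \cite{MM81}):
\begin{itemize}
\item[(i)] the other extremal contraction is also a conic bundle over $\PP^2$ (Nos.\ 6, 24, 32);
\item[(ii)] the other extremal contraction maps $X$ onto $\PP^1$ (Nos.\ 2, 18, 34);
\item[(iii)] $X$ is $Y_a=\PP_{\PP^2}(\cO\oplus\cO(a))$ with $a\in\{1,2\}$, or a double cover of $Y_1$ branched in an anticanonical divisor (Nos.\ 35, 36, 8).
\end{itemize}
Moreover, $|-K_X|$ is base point free for primitive $X$. Indeed, base points occur only for the blow-up of a del Pezzo threefold of degree one along an elliptic curve, and for the product of $\PP^1$ with a del Pezzo surface of degree one (\cite{IP99}, Theorem 2.4.5). Neither of these is primitive.

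\begin{proposition}\label{pPrimitive}
Primitive Fano threefolds with $\rho\ge2$ are puncturable.
\end{proposition}

\begin{proof}
Let $D$ be a mobile divisor. By Lemma \ref{lBundle} and Theorem \ref{tCriterion} we must find an admissible $\cE$ with $D\cdot c_2(\cE)>0$. Two constructions will be used.

For a conic bundle over $\PP^2$, with $h$ the pullback of a line, the bundle $\cO(h)^{\oplus 2}$ is admissible, since a general section vanishes on a smooth conic. For a morphism onto $\PP^1$ with general fibre $F$, the bundle $\cO(F)\oplus\cO(-K_X)$ is admissible, since $K_X+\det\cE=F$ is trivial on the zero curve of a general section.

Let $\rho=3$. A component of $D$ is not contracted to a point of $\PP^1\times\PP^1$, so it dominates one of the factors. If $F$ is a general fibre over that factor, then $D\cdot F\cdot(-K_X)>0$, as required.

Let $\rho=2$, and let $h$ belong to the given conic bundle. If $D\cdot h^2>0$ we are done. Otherwise $D$ is numerically a positive multiple of $h$, and we need $h\cdot c_2(\cE)>0$. In cases (i) and (ii) take the bundle attached to the other contraction. Its zero curves lie on the other extremal ray, where $h$ is positive.

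In case (iii) let $\xi$ be the tautological class on $Y_a$, so that $|\xi|$ is base point free and $-K_{Y_a}=2\xi+(3-a)h$. Let $\cE$ be the pullback of $\cO(h)\oplus\cO(\xi)$ to $X$. The class $-(K_X+\det\cE)$ is $\xi+(2-a)h$ if $X=Y_a$, and is zero for the double cover. Thus $\cE$ is admissible, and $h\cdot c_2(\cE)=h^2\cdot\xi>0$.
\end{proof}

Putting the cases together gives the main result.

\begin{theorem}\label{tFano}
Let $X$ be a smooth Fano threefold over a number field which, over $\Qb$, is not a double cover of $\PP^3$ branched in a sextic. Then integral points are potentially dense on $X\setminus Z$ for every closed subset $Z$ of codimension at least $2$.
\end{theorem}

\begin{proof}
Propositions \ref{pBundles}--\ref{pPrimitive} cover all primitive $X$. Otherwise $X$ is the blow-up of a smooth Fano threefold $Y$ along a smooth curve $C$, with exceptional divisor $E$. Then
\[
(-K_Y)^3=(-K_X)^3+(-K_X)^2\cdot E+(-K_Y)\cdot C\ge3 .
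\]
A sextic double solid has anticanonical degree $2$, so $Y$ is not one. By induction on the Picard number $Y$ is puncturable, and so is $X$ by Example \ref{eFunctorial}(1).
\end{proof}

\subsection{K3 and Enriques surfaces}

A K3 surface may have only one elliptic fibration, or none, so Theorem \ref{tCriterion} is not enough here. (Elliptic fibrations are not required to have a section.) We use a theorem of Chen and Gounelas (\cite{CG22}, Theorem A): every projective K3 surface in characteristic zero contains integral curves of geometric genus one and arbitrarily large self-intersection, each moving in a one-parameter family of such curves.

\begin{lemma}\label{lK3}
Let $X$ be a K3 surface and $Z\subset X$ a finite set. There is a dense open $X^\circ\subset X$ such that every point of $X^\circ$ lies on an integral curve $E$ of geometric genus one with $E^2>0$ and $E\cap Z=\emptyset$.
\end{lemma}

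\begin{proof}
Take one of these families, with positive self-intersection, and resolve its total space. We get a smooth projective surface $Y$ fibred over a curve, with general fibre $F$ of genus one, and a generically finite morphism $e:Y\to X$ mapping $F$ birationally onto a member of the family. The ramification divisor $R$ of $e$ is effective and contains every curve contracted by $e$. Since $K_X=0$ we have $R\cdot F=K_Y\cdot F=0$. Therefore $R$, and with it $e^{-1}(Z)$, lies in finitely many fibres. The images of the general fibres cover a dense open subset of $X$.
\end{proof}

The proof below follows the outline of \cite{BT00}, which moves a curve along an elliptic fibration or by automorphisms. We have to keep the resulting curves away from $Z$ and provide each of them with one integral point.

\begin{theorem}\label{tK3}
Every K3 surface with an elliptic fibration or an infinite automorphism group is puncturable. So is every Enriques surface.
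\end{theorem}

\begin{proof}
Let $X$ be such a K3 surface and put $U=X\setminus Z$. We verify \eqref{eDense}.

Suppose first that $X$ has an elliptic fibration. Its smooth fibres missing $Z$ form an admissible fibration of $U$. By Lemma \ref{lTorsion}(1) there is a non-torsion point $x\in X^\circ$. Let $E\ni x$ be as in Lemma \ref{lK3}. Choose $k$ so that the normalization of $E$ has infinitely many $k$-points, one of them above $x$. Take $\Omega_0$ from Lemma \ref{lTorsion}(2), and let $\Omega\subset\Omega_0$ be an open neighbourhood of $x$.

By Lemma \ref{lCurve}, the set $E(k)\cap\Omega$ is infinite. Since $E^2>0$, it meets infinitely many fibres. Each of these fibres has infinitely many $k$-points, and Lemma \ref{lCurve} places infinitely many of them in $\Omega$. Thus $U(k)\cap\Omega$ is Zariski dense.

Now suppose that $\mathrm{Aut}(X)$ is infinite. It acts on the lattice $\mathrm{NS}(X)$ with finite kernel, so some automorphism $\sigma$ acts with infinite order. If this action has spectral radius one, it is parabolic and fixes a nonzero integral isotropic class. Then $X$ has an elliptic fibration (\cite{Huy16}, Chapter 11, Proposition 1.3), and we are done. Otherwise the first dynamical degree of $\sigma$ exceeds one, and the periodic points of $\sigma$ are Zariski dense by \cite{Xie15}.

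Choose a periodic point $x\in X^\circ$, and choose $E\ni x$ and $k$ as before. We may assume that $\sigma$ and the points of $Z$ are defined over $k$. Take a finite place $v$ of good reduction for $X$ and $\sigma$ at which the reductions of $E$ and $Z$ are disjoint. Some power $\tau=\sigma^N$, $N>0$, fixes $x$ and acts trivially on the finite set of $\FF_v$-points of the reduction of $X$. For $z\in Z$ and $m\in\ZZ$, the point $\tau^{-m}(z)$ then has the same reduction as $z$, so it is not on $E$.

It follows that all the curves $\tau^m(E)$ lie in $U$ and pass through $x$. They are distinct, because an isometry of $\mathrm{NS}(X)$ fixing a class of positive square has finite order. By Lemma \ref{lCurve}, each of them has infinitely many $k$-points in any adelic neighbourhood of $x$. This proves \eqref{eDense}.

Finally, an Enriques surface has an elliptic fibration, and hence so does its K3 cover. The last assertion follows from Example \ref{eFunctorial}(2).
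\end{proof}

\begin{remark}\label{rOpen}
Our arguments say nothing about sextic double solids, or about K3 surfaces with finite automorphism group and no elliptic fibration. To our knowledge, potential density of rational points is itself open for the general members of these families. We also do not know whether every smooth projective rational variety is puncturable. This would follow from a converse to Example \ref{eFunctorial}(1).
\end{remark}

\end{document}
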